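\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\barB}{\overline{\mathcal{B}}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\lip}{\mathsf{Lip}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bz}{{\bar z}}
\newcommand{\tO}{\tilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

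\title{Coresets for Constrained Clustering:\\
Near-Optimal Size under General Assignment Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study coresets for $(k,z)$-clustering with capacities, $m$ outliers, and a convex body
$\calB$ that restricts how each point is split among the centers. Huang, Li, Lu and Wu
obtained size $O(m)+\tO(\lip(\calB)^2(\Lambda+k+\eps^{-1})k^2\eps^{-2z})$, where $\lip(\calB)$
is a Lipschitz constant of the body and $\Lambda$ is the covering exponent of the metric.
We improve this to
\[
O(m)+\tO\bigl(k\,(\Lambda+\log\lip(\calB))\,\eps^{-\max\{2,z\}}\bigr).
\]
We also show that the term with $\log\lip(\calB)$ is necessary up to polylogarithmic factors.
In particular, no polynomial bound holds for all convex bodies.
In Euclidean spaces we obtain, for $1\le z\le2$, size
$O(m)+\tO(k\eps^{-2}(\min\{k^{z/2},\eps^{-z}\}+\log\lip(\calB)))$.
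Thus, for $k$-median and $k$-means, the recent optimal bounds for capacities alone remain valid
when a matroid constraint is added, and outliers cost only $O(m)$ more points.
The main tool is a bound on the metric entropy of the dual solutions, which comes from volume
estimates in the normal fan of $\calB$.
\end{abstract}

\tableofcontents

\section{Introduction}

In $(k,z)$-clustering, the points of a dataset $P$ in a metric space $(\calX,d)$ are assigned to
$k$ centers, and assigning $p$ to $c$ costs $d^z(p,c)$. An $\eps$-coreset is a small weighted
subset of $P$ on which every choice of centers has the same cost as on $P$, up to a factor
$1\pm\eps$. We ask how large a coreset must be when the assignment is constrained.

\paragraph{General Assignment Constraints}
Huang, Li, Lu and Wu~\cite{HLLW25} proposed a model with three kinds of constraints.
Each center receives a prescribed mass, a total mass of $m$ is left out as outliers, and the
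assignment vector of each point is restricted by a convex body $\calB$ in the simplex $\Delta_k$.
The model covers capacitated, robust and fault-tolerant clustering, and it covers fair clustering
through a reduction. Their main theorem gives coresets of size
\begin{equation}\label{eq:old}
O(m)+\tO\bigl(\lip(\calB)^2\,(\Lambda+k+\eps^{-1})\,k^2\eps^{-2z}\bigr).
\end{equation}
Here $\Lambda$ is the covering exponent of the metric, and $\lip(\calB)$ measures how much an
assignment must change when the capacities change. Both are defined in Section~\ref{sec:pre}.

\paragraph{Coresets for Special Cases}
Two special cases of $\calB=\Delta_k$ were settled recently. For capacities without outliers,
Prabhu, Schwiegelshohn, Shyam and Waingarten~\cite{PSSW26} made the size near-linear in $k$.
Prabhu, Schwiegelshohn and Shyam~\cite{PSS26} then found the optimal size for $k$-median and
$k$-means. It is $\tilde\Theta(kq\eps^{-2})$ in doubling dimension or pseudo-dimension $q$, and
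$\tilde\Theta(k\eps^{-2}\min\{k^{z/2},\eps^{-z}\})$ in Euclidean spaces.
For outliers without capacities, Huang, Li and Wu~\cite{HLW26} found the optimal Euclidean size.
To our knowledge, \eqref{eq:old} is still the best bound for the general model. It is at least
cubic in $k$, and it is exponential in $k$ whenever $\lip(\calB)$ is.

\subsection{Our Contributions}

Throughout, $z\ge1$ is a fixed real number and $\bz=\max\{2,z\}$. Let
\[
A_z(k,\eps)=\begin{cases}\min\{k^{z/2},\eps^{-z}\}&1\le z\le2,\\
\min\{k\eps^{2-z},\eps^{-z}\}&z\ge2.\end{cases}
\]

\begin{theorem}[\bf Informal; see Theorems~\ref{thm:main} and~\ref{thm:euclid}]
Clustering with general assignment constraints admits $\eps$-coresets of size
$O(m)+\tO(k(\Lambda+\log\lip(\calB))\eps^{-\bz})$. In Euclidean spaces of any dimension it admits
$\eps$-coresets of size
$O(m)+\tO(k\eps^{-2}A_z(k,\eps)+k\eps^{-\bz}\log\lip(\calB))$.
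Given a constant-factor approximation, both can be built in $O(nk)$ time.
\end{theorem}

One would like to remove $\lip(\calB)$ altogether. This is impossible, and the logarithm is the
right dependence.

\begin{theorem}[\bf Informal; see Theorem~\ref{thm:lower}]
There are bodies $\calB$ that force coresets of size $\tilde\Omega(k\eps^{-\bz}\log\lip(\calB))$.
This holds with $m=0$, both in Euclidean spaces and in metrics whose covering exponent is
logarithmic in that size. For $\eps=\Theta(k^{-1/2})$, some bodies force size $2^{\Omega(k)}$.
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Constraints and metric & Previous size & This paper\\ \hline
General, any metric & \eqref{eq:old} \cite{HLLW25} & $m+k(\Lambda+\log\lip(\calB))\eps^{-\bz}$\\
Matroid, doubling dimension $q$ & $m+k^4(q+k+\eps^{-1})\eps^{-2z}$ \cite{HLLW25} & $m+kq\eps^{-\bz}$\\
Fault-tolerant, Euclidean & $m+k^2(k+\eps^{-2})\eps^{-2z}$ \cite{HLLW25} & $m+k\eps^{-2}A_z(k,\eps)$\\
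Capacities and outliers, Euclidean & $m+k^2\eps^{-2z-2}$ \cite{HLLW25} & $m+k\eps^{-2}A_z(k,\eps)$\\
Outliers only, doubling dimension $q$ & $m+kq\eps^{-2z}$ \cite{HJLW25} & $m+kq\eps^{-\bz}$\\
Outliers only, ball VC dimension $q$ & $m+kq\eps^{-2z}$ \cite{HJLW25} & $m+kq\eps^{-z-1}$\\ \hline
\end{tabular}
\caption{Coreset sizes, omitting constant factors on $m$ and polylogarithmic factors on the other
terms. The first three rows include capacities and outliers.}
\label{tab:results}
\end{table}

\paragraph{Consequences}
Table~\ref{tab:results} lists several cases. Scaled matroid basis polytopes have
$\lip(\calB)\le k$~\cite{HLLW25}, so matroid constraints affect only the logarithmic factors.
Every scaled $0/1$ polytope in $\Delta_k$ has $\log\lip(\calB)=O(k\log k)$ by
Lemma~\ref{lem:rational}. Hence all such constraints, including matchings and matroid
intersections, admit coresets of size $O(m)+\tO(k(k+\Lambda)\eps^{-\bz})$.
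The reductions of~\cite{HLLW25} carry our bounds over to upper and lower capacities and to fair
clustering.

\paragraph{Optimality}
The term $m$ is necessary by~\cite{HJLW23}. The term $k\Lambda\eps^{-2}$ is necessary even without
constraints~\cite{CLSS22}; see~\cite{HLW24} for $z>2$. The Euclidean term
$k\eps^{-2}A_z(k,\eps)$ is necessary for $z\in\{1,2\}$~\cite{PSS26}, and for every $z$ when
$\eps\ge k^{-1/(z+2)}$~\cite{HLW24}. We do not prove a matching bound for that term in the other
cases. All these lower bounds, and ours, are worst-case statements within their own parameter
ranges. We do not optimize the polylogarithmic factors.

\subsection{Related Work}

Coresets for capacitated clustering of size $\mathrm{poly}(k\eps^{-1}\log n)$ are due to
Cohen-Addad and Li~\cite{CL19}, and Braverman et al.~\cite{BCJ22} removed the dependence on $n$.
For outliers, the first bound of the form $O(m)+\mathrm{poly}(k/\eps)$ is in~\cite{HJLW23}.
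Without capacities and for small $m$, the Euclidean bound of~\cite{HLW26} can be smaller than ours.

We use several existing ideas. The analysis through the dual program comes from~\cite{PSSW26}, and
the sampling procedure is the balanced-pair sampling of~\cite{PSS26}. Comparing dual objectives at
slightly inflated costs, and keeping the gain as a negative term after symmetrization, was done for
outliers in~\cite{HLW26}. It is an instance of the offset Rademacher method~\cite{LRS15}.
We use chaining as in~\cite{CLSS22}. Volume arguments in normal fans are known from work on
polytope diameters~\cite{BDEHN14,DH16}, and Lemma~\ref{lem:faces}(a) is a relative of the facial
distance~\cite{PR19}. Our lower bound borrows Hadamard vectors from~\cite{CLSS22} and distant
centers from~\cite{HLW24,PSS26}.

\subsection{Technical Overview}

\paragraph{Counting Dual Solutions}
In the dual, each center has a price, and the cost of a point is a concave function $\Phi$ of its
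distances minus the prices. For $\calB=\Delta_k$, $\Phi$ is a minimum of $k$ terms. In general it
may have exponentially many pieces, and each sampled point sees $\Phi$ at its own location and
scale. A separate net for each cluster would cost $k^2\log\lip(\calB)$ bits. We show that
$\tO(k)\log\lip(\calB)$ bits suffice for all points together (Lemma~\ref{lem:price}).

At one location, the behavior of $\Phi$ at all scales is described by a chain of faces of $\calB$
and one number per dimension. A volume argument shows that there are few chains. For many locations
we arrange the centers in a shallow tree. A second volume argument shows that, after a small
relative perturbation of the large distances, a location with $j$ nearby centers sees only a face of
dimension $O(j)$. These dimensions sum to $O(k\log k)$.

\paragraph{Controlling the Variance}
Inflating all costs by $1+\eps$ raises the dual cost of each point by some slack. By concavity,
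the slack also bounds the effect of every larger perturbation. It therefore pays for the variance at
all levels of the chaining. Outliers need no separate treatment, since they form one more
coordinate, of cost zero.

\section{Modeling and Definitions}\label{sec:pre}

Constants in $O(\cdot)$ and $\lesssim$ may depend on $z$, and $\tO(f)$ means
$O(f\,\mathrm{polylog}f)$. We write $\kappa$ for a sufficiently small positive constant depending on
$z$, which may change from one statement to the next. Inequalities between vectors are
coordinatewise. For a weighted set $Q$ we write $Q(f)=\sum_pw_Q(p)f(p)$. We use without comment that
$|x^z-y^z|\le z|x-y|\max\{x,y\}^{z-1}$ and $(x+y)^z\le2^{z-1}(x^z+y^z)$ for $x,y\ge0$.

\subsection{General Assignment Constraints}

Let $\calB\subseteq\Delta_k=\{x\in\R^k_{\ge0}:\|x\|_1=1\}$ be nonempty, compact and convex.
For $Q$ of total weight $n$, centers $C=(c_1,\dots,c_k)\in\calX^k$ and $h\in(n-m)\calB$, let
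\[
\cost_z(Q,C,\calB,h)=\min\Bigl\{\sum_{p,l}\sigma(p,l)\,d^z(p,c_l):\
\sigma(p,\cdot)\in w_Q(p)\conv(\calB\cup\{0\}),\ \sum_p\sigma(p,\cdot)=h\Bigr\}.
\]

\begin{definition}[\bf Coreset \cite{HLLW25}]
An $(\eps,\calB,m)$-coreset of an $n$-point dataset $P$ is a weighted subset $S\subseteq P$ of total
weight $n$ such that $\cost_z(S,C,\calB,h)\in(1\pm\eps)\cost_z(P,C,\calB,h)$ for all $C\in\calX^k$
and $h\in(n-m)\calB$.
\end{definition}

\begin{definition}[\bf Lipschitz constant \cite{HLLW25}]\label{def:lip}
$\lip(\calB)$ is the least $L\ge1$ with the following property. For every finite convex combination
$h=\sum_pw_px_p$ of points $x_p\in\calB$ and every $h'\in\calB$, there are $x'_p\in\calB$ with
$\sum_pw_px_p'=h'$ and $\sum_pw_p\|x_p-x_p'\|_1\le L\|h-h'\|_1$.
\end{definition}

\begin{definition}[\bf Covering exponent]\label{def:cover}
For $\gamma\in(0,1]$, $\Lambda(\gamma)$ is the least number, at least $1$, with the following
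property. For every $n\ge2$ and every set $Q$ of at most $n$ points in a ball $\Ball(a,r)$, the ball
can be partitioned into at most $n^{\Lambda(\gamma)}$ cells so that $|d(p,c)-d(p,c')|\le\gamma r$
whenever $p\in Q$ and $c,c'$ lie in one cell.
\end{definition}

Remark~\ref{rem:cover} bounds $\Lambda$ for common metrics and compares it with the version
in~\cite{HLLW25}.

\subsection{The Dual Formulation}

Assume $\lip(\calB)<\infty$ and put $L=3\lip(\calB)$ and $K=k+1$. Add a coordinate $0$ for
outliers, with unit vector $\one_0$, and let $\barB=\conv(\calB\cup\{\one_0\})\subseteq\Delta_K$.
This is a polytope by Lemma~\ref{lem:faces}. Define
\[
D_C(p)=\bigl(0,d^z(p,c_1),\dots,d^z(p,c_k)\bigr),\qquad \Phi(y)=\min_{x\in\barB}\ip{x}{y}.
\]
The function $\Phi$ is concave, monotone and positively homogeneous, and
$\Phi(y+t\one)=\Phi(y)+t$. In particular it is $1$-Lipschitz in $\ell_\infty$.
A \emph{query} is a pair $(C,\lambda)$ with $C\in\calX^k$ and prices $\lambda\in\R^K$. Put
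$f_t(p)=\Phi((1+t)D_C(p)-\lambda)$. For $t>-1$, linear programming duality gives
\begin{equation}\label{eq:dual}
(1+t)\cost_z(Q,C,\calB,h)=\max_{\lambda}\ \bigl[Q(f_t)+\ip{\lambda}{(n-\|h\|_1,h)}\bigr].
\end{equation}

\section{Coresets for Clustering with General Assignment Constraints}

As in~\cite{HLLW25}, the algorithm receives an \emph{approximate solution}. This is a set $C^\star$
of $O(k)$ centers whose unconstrained cost, after discarding $O(m)$ points, is at most a constant
times the optimum of $(k,z)$-clustering with $m$ outliers.

\begin{theorem}[\bf Coresets for general assignment constraints]\label{thm:main}
Let $\eps,\delta\in(0,1/2)$. Given $P$ and an approximate solution, one can compute in $O(nk)$ time
a weighted subset of size
\[
O(m)+\tO\Bigl(k\eps^{-2}\max_{\eps\le\gamma\le1}\gamma^{2-z}\Lambda(\kappa\gamma)
+k\eps^{-\bz}\log\lip(\calB)+\eps^{-\bz}\log\delta^{-1}\Bigr)
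\]
that, with probability at least $1-\delta$, is an $(\eps,\calB,m')$-coreset for all $0\le m'\le m$.
The first term inside $\tO$ is at most $k\Lambda(\kappa\eps)\eps^{-\bz}$.
\end{theorem}

\begin{theorem}[\bf Euclidean spaces]\label{thm:euclid}
If $\calX$ is a Euclidean space, the same holds with size
\[
O(m)+\tO\bigl(k\eps^{-2}A_z(k,\eps)+k\eps^{-\bz}\log\lip(\calB)+\eps^{-\bz}\log\delta^{-1}\bigr).
\]
\end{theorem}

The algorithm uses $\calB$ only to choose its sample size. By a union bound, one sample serves a
finite family $\mathcal F$ of bodies at an additive cost of $\tO(\eps^{-\bz}\log|\mathcal F|)$.

\subsection{The Coreset Construction Algorithm}

Assign each point that is not discarded to its nearest center $a\in C^\star$. This gives clusters
$P_a$. Let $\Gamma_a=\sum_{p\in P_a}d^z(p,a)$ and $\Gamma=\sum_a\Gamma_a$.

A \emph{balanced pair}~\cite{PSS26} is a probability measure on at most two points of $P_a$ under
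which $d^z(\cdot,a)$ has mean $\Gamma_a/|P_a|$. The uniform measure on $P_a$ is a mixture of balanced
pairs, which can be found in linear time. Indeed, a point at the mean is a balanced pair by itself.
For the other points, repeatedly take one below the mean and one above it, and remove the largest
possible multiple of their balanced pair. Each step exhausts a point and preserves the mean.

Given a budget $s\ge k$, the algorithm returns the sum of the following weighted sets.
\begin{enumerate}
\item The discarded points, each with weight $1$.
\item For each cluster with $\Gamma_a=0$, one of its points with weight $|P_a|$.
\item For each other cluster, $s_a=\lceil s\Gamma_a/\Gamma\rceil$ independent draws from the mixture,
each scaled to mass $|P_a|/s_a$.
\end{enumerate}
The output $S$ has total weight $n$ and size $O(m+s)$. If $s\ge n$, we return $P$ instead.

\subsection{Proof of Theorem~\ref{thm:main}: Performance Analysis}

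We may assume that $\eps$ is small, and it suffices to obtain an $O(\eps)$-coreset. We may also
assume $\Gamma>0$.

\paragraph{Reduction to Pairs}
Let $\mu_t$ be the scaled draws in step~3, let $S_0=\sum_t\mu_t$, and let $P_0=\E S_0$ be the union
of the sampled clusters. Define
\[
Z^+=\sup_{C,\lambda}\,[S_0(f_{-2\eps})-P_0(f_{2\eps})],\qquad
Z^-=\sup_{C,\lambda}\,[P_0(f_{-2\eps})-S_0(f_{2\eps})].
\]
It suffices to prove $Z^\pm\lesssim\eps\Gamma$. Indeed, the rest of $P$ is kept exactly and
$f_{-2\eps}\le f_{2\eps}$. So \eqref{eq:dual} gives
$(1-2\eps)\cost_z(S,C,\calB,h)\le(1+2\eps)\cost_z(P,C,\calB,h)+O(\eps\Gamma)$, and the same with $S$
and $P$ exchanged. Finally, $\Gamma\lesssim\cost_z(P,C,\calB,h)$ whenever $\|h\|_1\ge n-m$.

Let $\mu_t'$ be an independent copy of $\mu_t$, and let $\xi_t$ be independent uniform signs.
Let $Z$ be the supremum over queries of $\sum_t[\mu_t(f_{-2\eps})-\mu'_t(f_{2\eps})]$, with $\mu_t$
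and $\mu'_t$ exchanged whenever $\xi_t=-1$. The exchange does not affect the distribution, so
Jensen's inequality gives
\begin{equation}\label{eq:symm}
\E e^{\theta Z^\pm}\le\E e^{\theta Z}\qquad(\theta>0).
\end{equation}

Condition on all $\mu_t,\mu'_t$. The two measures have the same mass. Their product coupling splits
them into at most four \emph{pairs} $(p_i,q_i)$ with weights $w_i$. We write $i\in t$ for these
pairs, $\xi_i$ for their common sign, and $a_i$ for the center of their cluster. Put
$r_i=d(p_i,a_i)+d(q_i,a_i)$ and $\rho_i=r_i^z$. Since the draws are balanced,
\begin{equation}\label{eq:mass}
\sum_{i\in t}w_i\rho_i\le2^z\Gamma/s,\qquad \sum_iw_i\rho_i\le2^z\Gamma .
\end{equation}
Pairs with $r_i=0$ contribute nonpositively to $Z$, and we drop them. Let $N=O(s)$, $N\ge2$, bound
the number of remaining pairs. Endpoints of different pairs are treated as distinct objects.

\paragraph{Discretizing the Queries}
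The next two lemmas discretize the centers and the prices. They are proved in
Sections~\ref{sec:cover} and~\ref{sec:price}.

\begin{lemma}[\bf Net for centers]\label{lem:center}
Consider a list of $O(N)$ points $p$ with radii $r(p)>0$, and let $\gamma\in(0,1]$. There is a set
$\mathcal N\subseteq\calX$ with
$\log|\mathcal N|\lesssim\Lambda(\kappa\gamma)\log N\log(2/\gamma)$ such that every $c\in\calX$ has
some $c'\in\mathcal N$ and $\tau\ge0$ with
\[
|d^z(p,c)-d^z(p,c')-\tau|\le\gamma\,(d^z(p,c)+r(p)^z)\quad\text{for all $p$ in the list.}
\]
If the list has only $n_0$ distinct points, one can take
$\log|\mathcal N|\lesssim\log N+n_0\log^2(2/\gamma)$.
\end{lemma}

\begin{lemma}[\bf Net for prices]\label{lem:price}
Fix $C\in\calX^k$ and $\eta\in(0,1/2)$. Consider at most $N$ \emph{sites} $(x_i,\rho_i)$ with
$x_i\in\calX$, $\rho_i>0$ and $\min_{l\in[k]}d^z(x_i,c_l)\le\rho_i/\eta$. There is a set $\Psi$ of
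tuples of functions, with
\[
\log|\Psi|\lesssim k\log^2(2k)\log(NkL/\eta),
\]
such that for every $\lambda\in\R^K$ there are $(\psi_i)_i\in\Psi$ and vectors $v_i\in\R^K$ with
$|v_i-D_C(x_i)|\le\eta(D_C(x_i)+\rho_i\one)$ and
\[
\Phi(v_i-\lambda+u)-\Phi(v_i-\lambda)=\psi_i(u)\qquad\text{whenever }\|u\|_\infty\le\rho_i/\eta .
\]
\end{lemma}

Given a query, put $\bar D(p)=D_C(p)+\rho_i\one$ for $p\in\{p_i,q_i\}$. For a family $V$ of vectors
$V(p)\in\R^K$, one for each endpoint, let
\[
y(V)_i=\Phi(V(p_i)-\lambda)-\Phi(V(q_i)-\lambda).
\]
We call $V$ a \emph{$\gamma$-approximation} of the query if $|V(p)-D_C(p)|\le\gamma\bar D(p)$ for all
endpoints and $|y(V)_i|\lesssim\gamma^{1-z}\rho_i$ for all $i$.

\begin{lemma}[\bf Net for queries]\label{lem:net}
For $\gamma\in(0,1]$ there is a set $Y_\gamma$ with
\[
\log|Y_\gamma|\lesssim k\Lambda(\kappa\gamma)\log N\log(2/\gamma)+k\log^2(2k)\log(NkL/\gamma)
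\]
such that every query has a $\gamma$-approximation $V$ with $y(V)\in Y_\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma_0=\kappa\gamma$. Apply Lemma~\ref{lem:center} with accuracy $\gamma_0$ to the endpoints,
with radii $r_i$. This replaces $C$ by $C'\in\mathcal N^k$ and a shift vector $\tau\ge0$ with
$\tau_0=0$. Note that $D_{C'}(p)\le2\bar D(p)$.

Call $l\in[k]$ \emph{near} for $i$ if $d(p_i,c'_l)\le r_i/\gamma_0$. Let $u_i$ equal
$D_{C'}(q_i)-D_{C'}(p_i)$ on near coordinates and $0$ elsewhere. Then
$\|u_i\|_\infty\lesssim\gamma_0^{1-z}\rho_i$. On the other coordinates, $D_{C'}(p_i)$ and
$D_{C'}(q_i)$ agree up to a factor $1\pm O(\gamma_0)$.

If $i$ has no near coordinate, put $v_i=D_{C'}(p_i)$ and $\psi_i=0$. For the remaining pairs, apply
Lemma~\ref{lem:price} to $C'$, the sites $(p_i,\rho_i)$ and the prices $\lambda-\tau$, with $\eta$ a
small multiple of $\gamma_0^z$. Put $V(p_i)=v_i+\tau$ and $V(q_i)=v_i+\tau+u_i$. Both vectors have
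error $O(\gamma_0)\bar D$, and $|y(V)_i|\le\|u_i\|_\infty$. Moreover $y(V)_i=-\psi_i(u_i)$ is
determined by $C'$ and the tuple $(\psi_i)$.
\end{proof}

\paragraph{Slack and Variance}
We need one elementary estimate. Let $0<\theta_0\le\theta_1\le1$ and $T\ge\theta_1^{-z}\rho>0$.
Suppose that $|x|\le\theta_0^{1-z}\rho$, and that $|x|\le\theta T+\theta^{1-z}\rho$ for all
$\theta\in[\theta_0,\theta_1]$. Then
\begin{equation}\label{eq:elem}
x^2\le4\max\{\theta_0^{2-z},\theta_1^{2-z}\}\,\rho T .
\end{equation}
If $\rho\le\theta_0^zT$, this follows from the first hypothesis. Otherwise use the second with
$\theta=(\rho/T)^{1/z}$.

Let $V$ be an $\eps$-approximation of a query, and let $y=y(V)$. Define
\[
T(p)=\eps^{-1}\bigl[\Phi(V(p)+\eps\bar D(p)-\lambda)-\Phi(V(p)-\lambda)\bigr],\qquad
T_i=T(p_i)+T(q_i).
\]
Since $\bar D(p)\ge\rho_i\one$, we have $T_i\ge\rho_i$.

\begin{lemma}[\bf Properties of the slack]\label{lem:slack}
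\leavevmode
\begin{enumerate}
\item[(a)] The value of the query in the supremum $Z$ is at most
$\sum_iw_i(\xi_iy_i-\eps T_i+4\eps\rho_i)$.
\item[(b)] If $0\le V'(p)-V(p)\le\theta\bar D(p)+\theta'\rho_i\one$ at both endpoints of pair $i$,
with $\theta,\theta'\ge0$, then $|y(V')_i-y_i|\le\max\{\theta,\eps\}T_i+\theta'\rho_i$.
\item[(c)] For each $\gamma\in[\eps,1]$ there is $y^\gamma\in(1+3\gamma)Y_{\gamma/4}$ with
$(y^\gamma_i-y_i)^2\lesssim\max\{\gamma^{2-z},\eps^{2-z}\}\rho_iT_i$ for all $i$. Also
$y_i^2\lesssim\eps^{2-\bz}\rho_iT_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\varphi(\theta)=\Phi(V(p)+\theta\bar D(p)-\lambda)$ is concave and nondecreasing, and
$\varphi(\eps)-\varphi(0)=\eps T(p)$. Hence
\[
f_{2\eps}(p)+2\eps\rho_i\ge\varphi(\eps)=\varphi(0)+\eps T(p),\qquad
f_{-2\eps}(p)-2\eps\rho_i\le\varphi(-\eps)\le\varphi(0)-\eps T(p).
\]
This proves (a) for either value of $\xi_i$. Concavity also gives
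$\varphi(\theta)-\varphi(0)\le\max\{\theta,\eps\}T(p)$, which proves (b).

For (c), take the $(\gamma/4)$-approximation $\tilde V$ of the query $(C,\lambda/(1+3\gamma))$ from
Lemma~\ref{lem:net}. Put $V'(p)=(1+3\gamma)\tilde V(p)+3\gamma\rho_i\one$ and $y^\gamma=y(V')$, for
the original query. By homogeneity, $y^\gamma\in(1+3\gamma)Y_{\gamma/4}$ and
$|y_i^\gamma|\lesssim\gamma^{1-z}\rho_i$. We have $2\gamma\bar D\le V'-D_C\le4\gamma\bar D$, so
$0\le V'-V\le5\gamma\bar D$. By (b), $|y^\gamma_i-y_i|\le5\gamma T_i$.

If $T_i\le\gamma^{-z}\rho_i$, this already gives the claim. Otherwise
$(y_i^\gamma)^2\lesssim\gamma^{2-z}\rho_iT_i$, and it remains to bound $y_i^2$. The previous
paragraph shows that $|y_i|\lesssim\theta T_i+\theta^{1-z}\rho_i$ for every $\theta\in[\eps,1]$.
Also $|y_i|\lesssim\eps^{1-z}\rho_i$. So \eqref{eq:elem} applies with
$(\theta_0,\theta_1)=(\eps,\gamma)$. Taking $(\eps,1)$ instead gives the last assertion.
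\end{proof}

\begin{lemma}[\bf Chaining]\label{lem:chain}
Fix numbers $\ell$, $\calH$ and $\nu_0,\dots,\nu_\ell\lesssim\eps^{2-\bz}$. Suppose that for every
outcome of the $\mu_t,\mu'_t$ there are finite sets $Y^0,\dots,Y^{\ell-1}$ and $Y^\ell=\{0\}$ with
the following properties.
\begin{itemize}
\item Every query has an $\eps$-approximation $V$ and vectors $y^j\in Y^j$ with $y^0=y(V)$ and
$(y^j_i-y^0_i)^2\le\nu_j\rho_iT_i$ for all $i,j$.
\item $(\nu_j+\nu_{j+1})\log(|Y^j||Y^{j+1}|)\le\calH$ for all $j<\ell$.
\end{itemize}
If $s\ge\eps^{-2}\ell^2(\calH+\eps^{2-\bz}\log(4\ell/\delta))$, then $Z^\pm\lesssim\eps\Gamma$ with
probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Let $x\ge0$. By Hoeffding's inequality and a union bound, with probability at least $1-e^{-x}$ over
the signs, every $j<\ell$ and every $\pi\in Y^j-Y^{j+1}$ satisfy
\[
\sum_i\xi_iw_i\pi_i\le
\Bigl(2\bigl(\log(\ell|Y^j||Y^{j+1}|)+x\bigr)\sum_t\Bigl(\sum_{i\in t}w_i\pi_i\Bigr)^2\Bigr)^{1/2}.
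\]
Fix a query, and put $\mathcal T=\sum_iw_iT_i$ and $\pi=y^j-y^{j+1}$. By Cauchy--Schwarz and
\eqref{eq:mass}, the sum over $t$ is $O((\nu_j+\nu_{j+1})\mathcal T\Gamma/s)$. So the right side is at
most
\[
\frac{\eps\mathcal T}{\ell}+O\Bigl(\frac{\ell\Gamma}{\eps s}
\bigl(\calH+\eps^{2-\bz}(\log\ell+x)\bigr)\Bigr).
\]
Sum over $j$. The term $\eps\mathcal T$ cancels in Lemma~\ref{lem:slack}(a). We obtain
$Z\le b_0+b_1x$ with probability at least $1-e^{-x}$, where $b_0\lesssim\eps\Gamma$ and
$b_1\lesssim\eps\Gamma/\log(4/\delta)$ are deterministic. Hence $\E e^{(Z-b_0)/(2b_1)}\le2$.
By \eqref{eq:symm} and Markov's inequality, each of $Z^\pm$ exceeds $b_0+2b_1\log(4/\delta)$ with
probability at most $\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Y^0=Y_\eps$, then the sets $(1+3\gamma)Y_{\gamma/4}$ for $\gamma=2\eps,4\eps,\dots\le1$, and
finally $\{0\}$. By Lemmas~\ref{lem:net} and~\ref{lem:slack}(c), Lemma~\ref{lem:chain} applies with
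$\ell=O(\log\eps^{-1})$ and
\[
\calH\le k\max_{\eps\le\gamma\le1}\gamma^{2-z}\bigl(\Lambda(\kappa\gamma)+\log L\bigr)
\cdot\mathrm{polylog}(Nk/\eps).
\]
For $z>2$ we used that $\Lambda$ is nonincreasing. Since $N=O(s)$, the condition on $s$ is met by a
budget of the stated size.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:euclid}: Euclidean Spaces}

Here $\Lambda(\gamma)\lesssim\gamma^{-2}\log(2/\gamma)$ by Remark~\ref{rem:cover}, so
Theorem~\ref{thm:main} proves the claim when $\eps\ge k^{-1/2}$. Assume $\eps<k^{-1/2}$. We replace
the fine levels of the chain. Let $\beta_*$ be the smallest power of two that is at least $k^{-1/2}$,
and let $\eps_0$ be a power of two between $\kappa\eps/2$ and $\kappa\eps$. The \emph{levels} are the
powers of two in $[\eps_0,\beta_*]$. The next lemma is proved in Section~\ref{sec:cover}.

\begin{lemma}[\bf Euclidean records]\label{lem:record}
For each level $\beta$, every $c\in\calX$ can be given one of
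$\exp(O(\beta^{-2}\log N\log\eps^{-1}))$ records that determines the following nonnegative numbers.
\begin{itemize}
\item For $p\in\{p_i,q_i\}$, a number $d_\beta(p,c)$ within $\beta r_i$ of
$\min\{d(p,c),4r_i/\eps_0\}$.
\item If $d(p_i,c)\le4r_i/\eps_0$, a number $d_\beta(a_i,c)$ within $\eps_0r_i$ of $d(a_i,c)$.
\end{itemize}
\end{lemma}

Fix a query. Apply Lemma~\ref{lem:center} with accuracy $\eps_0$ to the points $a_i$ with radii
$r_i$, obtaining $C'$ and $\tau$. There are only $O(k)$ distinct such points. Let $\eta$ be a small
multiple of $\eps_0^z$. Apply Lemma~\ref{lem:price} to $C'$, the prices $\lambda-\tau$, and those
sites $(a_i,\rho_i)$ that satisfy its hypothesis. For the other $i$, put $v_i=D_{C'}(a_i)$. In all
cases $v_i+\tau$ is within $O(\eps_0)(D_C(a_i)+\rho_i\one)$ of $D_C(a_i)$. Describing $C'$ and
$(\psi_i)$ takes $k(k+\log L)\,\mathrm{polylog}(Nk/\eps)$ bits.

Put $\Delta_{il}=d_{\beta_*}(p_i,c_l)+2r_i$, and call $l\in[k]$ \emph{active} for $i$ if
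$\Delta_{il}\le r_i/\eps_0$. If $l$ is inactive, then $d(p_i,c_l)\ge r_i/(2\eps_0)$. If $l$ is
active, the following hold:
\begin{itemize}
\item the truncation in Lemma~\ref{lem:record} has no effect at $p_i$ or $q_i$;
\item $\Delta_{il}$ is within a constant factor of $d(x,c_l)+r_i$ for $x\in\{p_i,q_i,a_i\}$;
\item the site $(a_i,\rho_i)$ satisfies the hypothesis of Lemma~\ref{lem:price}.
\end{itemize}
For active $l$, let $\beta_{il}$ be the largest level that is at most $\eps_0\Delta_{il}/r_i$. For
each level $\beta$ and $p\in\{p_i,q_i\}$, define
\[
u^\beta(p)_l=\bigl(d_b(p,c_l)+3br_i\bigr)^z-d_{\beta_*}(a_i,c_l)^z,\qquad b=\max\{\beta,\beta_{il}\}.
\]
Set all other coordinates of $u^\beta(p)$ to zero. Let $V^\beta(p)=v_i+\tau+u^\beta(p)$ and
$V=V^{\eps_0}$.

Since $\|u^\beta(p)\|_\infty\le\rho_i/\eta$, we have
$y(V^\beta)_i=\psi_i(u^\beta(p_i))-\psi_i(u^\beta(q_i))$, or $0$ if $i$ has no active coordinate. So
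$y(V^\beta)$ is determined by $C'$, $(\psi_i)$, and the records of the $k$ centers at levels at least
$\beta$. As $k\lesssim\beta^{-2}$, it lies in a set of logarithmic size
$k(\beta^{-2}+\log L)\,\mathrm{polylog}(Nk/\eps)$.

Next, $V$ is an $\eps$-approximation. On an active coordinate its error is
$O(\beta_{il}r_i\Delta_{il}^{z-1}+\eps_0\Delta_{il}^z)=O(\eps_0\Delta_{il}^z)$. On an inactive
coordinate, the distances from $p_i,q_i,a_i$ agree up to $1\pm O(\eps_0)$. Finally,
$\|V(p_i)-V(q_i)\|_\infty\lesssim\eps_0^{1-z}\rho_i$.

It remains to compare $V^\beta$ with $V$. They differ only on active coordinates with
$\beta_{il}<\beta$. There $\Delta_{il}<\beta r_i/\eps_0$. Also
$d_b(p,c_l)+3br_i-d(p,c_l)\in[2br_i,4br_i]$ for every level $b$, so
\[
0\le V^\beta(p)_l-V(p)_l\lesssim\beta r_i\Delta_{il}^{z-1}.
\]
Put $\theta_0=\eps_0/\beta$. The last expression is at most $\beta\theta_0^{1-z}\rho_i$. It is also at
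most $\beta(\theta\Delta_{il}^z+\theta^{1-z}\rho_i)$ for every $\theta>0$. For
$\theta\in[\theta_0,1]$ we have $\beta\theta\gtrsim\eps$, so Lemma~\ref{lem:slack}(b) gives
$|y(V^\beta)_i-y(V)_i|\lesssim\beta(\theta T_i+\theta^{1-z}\rho_i)$. By \eqref{eq:elem},
\[
\bigl(y(V^\beta)_i-y(V)_i\bigr)^2\lesssim\beta^2\eps^{2-\bz}\rho_iT_i .
\]

Apply Lemma~\ref{lem:chain} to the chain $y(V^{\eps_0}),y(V^{2\eps_0}),\dots,y(V^{\beta_*})$, followed
by the vectors $y^\gamma$ of Lemma~\ref{lem:slack}(c) for $\gamma=\beta_*,2\beta_*,\dots,1$, and then
by $0$. Up to polylogarithmic factors, a link inside the first part contributes
$k\eps^{2-\bz}\log L$ to $\calH$. Every other link contributes
$k\max\{\gamma^{2-z},\eps^{2-z}\}(\gamma^{-2}+\log L)$ for some $\gamma\ge k^{-1/2}$. This is at most
$k\max\{k^{z/2},k\eps^{2-z}\}+k\eps^{2-\bz}\log L$. For $\eps<k^{-1/2}$ the maximum equals
$A_z(k,\eps)$, and the theorem follows. \qed

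\section{The Dependence on the Lipschitz Constant $\lip(\calB)$}

\subsection{Faces and Normal Cones}

We first check that $\lip(\barB)\le L$; a similar extension appears in~\cite{HLLW25}. Write
$x_p=(1-t_p)\one_0+t_pb_p$ with $b_p\in\calB$, and let $t$ and $t'$ be the masses of $h$ and $h'$
outside coordinate $0$. Move all $t_p$ in the same direction until their average is $t'$. This costs
$2|t-t'|\le\|h-h'\|_1$, and it leaves the mean within $2\|h-h'\|_1$ of $h'$. If $t'>0$, apply
Definition~\ref{def:lip} to the $b_p$ with weights $w_pt_p/t'$. The total cost is at most
$(1+2\lip(\calB))\|h-h'\|_1$.

Every face $E$ of $\barB$ also has $\lip(E)\le L$, because a convex combination that lies in $E$
uses only points of $E$. For $y\in\R^K$ and $\rho>0$, define
\[
F_E(y,\rho)=\text{the smallest face of $E$ containing }
\bigcup_{\|u\|_\infty\le\rho}\ \operatorname*{arg\,min}_{x\in E}\ \ip{y+u}{x}.
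\]
Let $G_E(F)$ be the cone of vectors $y$ whose minimizers over $E$ include the face $F$. Let $\lin F$
be the linear space parallel to $F$, and let $\Pi_F$ be the orthogonal projection onto it.

\begin{lemma}[\bf Consequences of the Lipschitz property]\label{lem:faces}
\leavevmode
\begin{enumerate}
\item[(a)] Each face $F$ of $\barB$ has a vector $b_F$ with $\|b_F\|_\infty\le L$ that is constant on
$F$ and satisfies $\ip{b_F}{x-x'}\ge\dist_1(x,F)$ for all $x\in\barB$ and $x'\in F$. Moreover,
$\barB$ is a polytope.
\item[(b)] If $F=F_E(y,\rho)$, then $y+u\in G_E(F)$ for some $u$ with $\|u\|_\infty\le L\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $h\in\barB$, let $\varphi(h)$ be the supremum of $\sum_pw_p\dist_1(x_p,F)$ over convex
combinations $h=\sum_pw_px_p$ in $\barB$. Then $\varphi$ is concave and $\varphi\ge\dist_1(\cdot,F)$.
Let $h'$ be a point of $F$ nearest to $h$. Any convex combination equal to $h'$ uses only points of
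$F$, so $\varphi(h)\le L\dist_1(h,F)$. The right side is convex and finite on $\R^K$. By separation,
some affine function is at least $\varphi$ on $\barB$ and at most $L\dist_1(\cdot,F)$ on $\R^K$. It
vanishes on $F$, and its gradient is the required $b_F$.

If $x$ is an extreme point, every vector in $b_{\{x\}}+(-1,1)^K$ is minimized only at $x$. These
cubes are disjoint and lie in a bounded set, so there are finitely many extreme points.

(b) Choose finitely many minimizers $x_p$ of vectors $y+u_p$, with $\|u_p\|_\infty\le\rho$, that
affinely span the set of all such minimizers. Let $h$ be their average. Every face that contains $h$
contains all the minimizers, and hence contains $F$. For $h'\in E$, take $x'_p\in E$ from
Definition~\ref{def:lip}. Averaging $\ip{y+u_p}{x_p'-x_p}\ge0$ gives
$\ip{y}{h'-h}\ge-L\rho\|h'-h\|_1$. So $h$ minimizes $\ip{y}{\cdot}+L\rho\|\cdot-h\|_1$ over $E$. By
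the sum rule for subgradients, $h$ minimizes $\ip{y+u}{\cdot}$ for some $\|u\|_\infty\le L\rho$. The
minimizers of this vector form a face that contains $h$, and therefore $F$.
\end{proof}

A \emph{$j$-chain} of $E$ is a sequence of faces $F_0\subset\dots\subset F_j\subseteq E$ with
$\dim F_t=t$.

\begin{lemma}[\bf Packing]\label{lem:pack}
Fix $E$ and $j$. The map $(F_0,\dots,F_j;g,\alpha)\mapsto g+\sum_{t<j}\alpha_tb_{F_t}$ is injective
on $j$-chains, points $g$ in the relative interior of $G_E(F_j)$, and $\alpha\in(0,\infty)^j$. For a
fixed chain, its Jacobian is at least $1$ in absolute value. Consequently, for $e=\dim E$, there are
at most $(2K^{3/2}L)^{e}$ $e$-chains.
\end{lemma}

\begin{proof}
The minimizers of the image $y$ form exactly $F_0$. If $j\ge1$, then $\alpha_0$ is the largest number
for which $y-\alpha_0b_{F_0}\in G_E(F_0)$, and the minimizers of that vector form exactly $F_1$.
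Repeating this recovers the chain, $\alpha$ and $g$.

The cone $G_E(F_j)$ spans $(\lin F_j)^\perp$. The vector $b_{F_t}$ is orthogonal to $\lin F_t$. Its
projection onto $\lin F_{t+1}$ has Euclidean length at least $1$, by Lemma~\ref{lem:faces}(a) applied
to a point of $F_{t+1}\setminus F_t$ and its nearest point in $F_t$. So, in an orthonormal basis
adapted to the chain, the map is triangular with diagonal entries of absolute value at least $1$.

For $j=e$ we have $G_E(E)=(\lin E)^\perp$. The sets
$\{\sum_t\alpha_t\Pi_Eb_{F_t}:\alpha\in(0,1)^e\}$ are therefore disjoint. Each has volume at least
$1$, and all lie in a Euclidean ball of radius $K^{3/2}L$ in $\lin E$.
\end{proof}

The next lemma describes one location at all scales.

\begin{lemma}[\bf Code for one location]\label{lem:code}
Fix a face $E$, a finite set $\mathcal R$ of positive scales, and $\zeta\in(0,1)$. Every $y\in\R^K$
can be given one of $(6K^3L^2(|\mathcal R|+1)/\zeta)^{\dim E}$ codes that determines, for each
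$\rho\in\mathcal R$, the face $F=F_E(y,\rho)$ and a vector $\hat y$ with
$\|\hat y-\Pi_Fy\|_\infty\le\zeta\rho$.
\end{lemma}

\begin{proof}
The faces $F_E(y,\rho)$ are nested. Record a $(\dim E)$-chain that contains them all, and fix an
orthonormal basis $o_1,o_2,\dots$ adapted to it. For each $t$, record the smallest
$\tau_t\in\mathcal R$ with $\dim F_E(y,\tau_t)\ge t$, or the fact that there is none. This determines
the faces. By Lemma~\ref{lem:faces}(b), $|\ip{y}{o_t}|\le\sqrt KL\tau_t$. Record this number rounded
to a multiple of $\zeta\tau_t/K$, which has at most $3K^{3/2}L/\zeta$ possible values. For
$t\le\dim F_E(y,\rho)$ we have $\tau_t\le\rho$, so the rounded coordinates give $\hat y$.
Lemma~\ref{lem:pack} counts the chains.
\end{proof}

The next lemma lowers the dimension by perturbing only some of the coordinates. Put
$\Upsilon=4K^{5/2}L^2$.

\begin{lemma}[\bf Slicing]\label{lem:slice}
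Let $E$ be a face, $y\in\R^K$, $R>0$, and let $J$ be a set of coordinates. There is $w\in[-R,R]^K$
that vanishes on $J$ and satisfies $\dim F_E(y+w,R/\Upsilon^2)\le2|J|$.
\end{lemma}

\begin{proof}
Suppose not. Put $r=R/\Upsilon^2$ and $\sigma=2\sqrt KLr\le R/K$. Let $\Omega_0$ be the box centered
at $y$ with half-width $r$ on $J$ and $R$ elsewhere. Let $\Omega=y+[-R-\sigma,R+\sigma]^K$.

By Lemma~\ref{lem:faces}(b), each point of $\Omega_0$ is within Euclidean distance $\sigma$ of the
union of the cones $G_E(F)$ with $\dim F>2|J|$. Its nearest point in that union lies in $\Omega$ and
in the relative interior of one such cone, and the displacement is orthogonal to that cone. Hence
\[
(2R)^K\Upsilon^{-2|J|}=\vol(\Omega_0)\le\sum_{j>2|J|}(2\sigma)^jU_j,\qquad
U_j=\sum_{\dim F=j}\vol_{K-j}(G_E(F)\cap\Omega).
\]
To bound $U_j$, choose one $j$-chain ending at each $F$. Apply Lemma~\ref{lem:pack} with $g\in\Omega$
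and $\alpha\in(0,a)^j$, where $a=R/(K^2L)$. The images are disjoint, and they lie in the cube of
half-width $R(1+2/K)$ around $y$. So $U_ja^j\le e^2(2R)^K$. Since $2\sigma/a=1/\Upsilon$, we get
$\Upsilon^{-2|J|}\le e^2\Upsilon^{-2|J|}/(\Upsilon-1)$. This contradicts $\Upsilon>22$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:price}: A Net for the Prices}\label{sec:price}

Write $D=D_C$, $F(y,\rho)=F_{\barB}(y,\rho)$ and $\ell=\lceil\log_2k\rceil$. We assign to each
$\lambda$ a short code that determines all the functions $\psi_i$.

\paragraph{A Tree on the Centers}
Order the centers uniformly at random, and make the first one the root. For a center $j$ whose
position is in $(2^i,2^{i+1}]$, let its parent $\pi(j)$ be a nearest center among the first $2^i$.
The tree has depth at most $\ell$. Put
\[
R_j=d^z(c_j,c_{\pi(j)}),\qquad J_j=\{0\}\cup\{l\in[k]:d^z(c_j,c_l)<R_j\},
\]
with $R_j=\infty$ at the root. Given the center at a position in $(2^i,2^{i+1}]$, the first $2^i$
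centers form a uniform subset of the other $k-1$. So its set $J_j$ has expected size at most
$1+k/(2^i+1)$. We can therefore fix an order with
\begin{equation}\label{eq:sumJ}
\sum_j|J_j|\le k(\ell+2).
\end{equation}

\paragraph{Requests}
Let $\eta_0=\eta/(3\ell+3)$. Choose $M\ge1$ with $M\lesssim\eta_0^{-z}$ so that
\begin{equation}\label{eq:far}
d^z(x,c_a)\le t\ \text{ and }\ D(c_a)_l>Mt\quad\Longrightarrow\quad
|D(x)_l-D(c_a)_l|\le\eta_0D(x)_l .
\end{equation}
Put $W=2^{z+2}M\Upsilon^2/\eta_0$, $\zeta=\eta(2^zW)^{-\ell-1}$ and
$\sigma_j=\eta_0R_j/(2\Upsilon^2)$.

There are two kinds of \emph{clients}, each with a location $x$, a scale $t_0$ and a starting node.
A site has $x=x_i$ and $t_0=\rho_i/\eta$, and starts at a nearest center. A non-root center $j$ with
$R_j>0$ has $x=c_j$ and $t_0=R_j$, and starts at $\pi(j)$.

Begin with $t=t_0$ and the starting node $a$. While $R_a<Wt$, replace $a$ by $\pi(a)$ and $t$ by
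$2^zWt$. This preserves $d^z(x,c_a)\le t$ and stops after at most $\ell$ steps. The client then
\emph{requests} the scale $\rho=2^{z+1}Mt$ from $a$. Since $R_a\ge Wt$ and $t\le(2^zW)^\ell t_0$,
\begin{equation}\label{eq:request}
4t_0\le\rho\le\sigma_a,\qquad \zeta\rho\le\eta\,\eta_0t_0/(2\Upsilon^2).
\end{equation}
The requests do not depend on $\lambda$.

\paragraph{The Code}
Process the nodes $a$ with $R_a>0$ from the root down. We maintain the invariant that the codes of
the proper ancestors of $a$ determine a vector $e_a$ and a face $E_a$ with
\begin{equation}\label{eq:inv}
|e_a-D(c_a)|\le3\eta_0\,\mathrm{depth}(a)\,D(c_a),\qquad\dim E_a\le2|J_a|,\qquad
F(e_a-\lambda,\sigma_a)\subseteq E_a .
\end{equation}
At the root take $e_a=D(c_a)$ and $E_a=\barB$. The code of $a$ is the code of $e_a-\lambda$ from
Lemma~\ref{lem:code}, for the face $E_a$, the scales requested from $a$, and the accuracy $\zeta$.
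By \eqref{eq:request} and \eqref{eq:inv}, $F_{E_a}(e_a-\lambda,\rho)=F(e_a-\lambda,\rho)$ for each
requested $\rho$.

Consider a client that requests $\rho$ from $a$. The code of $a$ gives $F=F(e_a-\lambda,\rho)$ and a
vector $\hat y$ such that $\omega=\hat y-\Pi_F(e_a-\lambda)$ satisfies
$\|\omega\|_\infty\le\zeta\rho$. Define
\[
v_l=\begin{cases}(e_a)_l&\text{if }D(c_a)_l>Mt,\\ D(x)_l&\text{otherwise,}\end{cases}
\qquad\qquad y^*=\hat y+v-e_a .
\]
The codes determine $v$ and $y^*$. By \eqref{eq:far},
$|v-D(x)|\le(3\,\mathrm{depth}(a)+2)\eta_0D(x)$. Where $v$ and $e_a$ differ, both entries lie in
$[0,2^zMt]$, so $\|v-e_a\|_\infty\le\rho/2$. We obtain two facts.
\begin{enumerate}
\item[(i)] If $\|u\|_\infty\le\rho/2$, all minimizers of $v-\lambda+u$ over $\barB$ lie in $F$.
\item[(ii)] The linear functions given by $y^*$ and $v-\lambda+\omega$ differ by a constant on $F$.
\end{enumerate}

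Suppose the client is a center $j$. Apply Lemma~\ref{lem:slice} to $F$, $y^*$, $R=\eta_0R_j$ and
$J=J_j$, choosing $w$ by a fixed rule. Put $e_j=v+w$ and $E_j=F_F(y^*+w,2\sigma_j)$. Then
$\dim E_j\le2|J_j|$. Outside $J_j$ we have $D(c_j)_l\ge R_j$, so $w$ adds at most $\eta_0$ to the
relative error. As $a$ is a proper ancestor of $j$, the first part of \eqref{eq:inv} holds for $j$.
Now let $\|u\|_\infty\le\sigma_j$. Then $\|w+u\|_\infty\le2t_0\le\rho/2$. By (i) and (ii), the
minimizers of $e_j-\lambda+u$ over $\barB$ are those of $y^*+w+u-\omega$ over $F$. They lie in $E_j$,
because $\|\omega\|_\infty\le\sigma_j$ by \eqref{eq:request}. This proves \eqref{eq:inv} for $j$.

Suppose the client is a site $i$. Put $v_i=v+\omega$. By \eqref{eq:request},
$\|\omega\|_\infty\le\eta\rho_i$, so $v_i$ has the required accuracy. For
$\|u\|_\infty\le\rho_i/\eta$ we have $\|\omega+u\|_\infty\le2t_0\le\rho/2$. By (i) and (ii),
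\[
\Phi(v_i-\lambda+u)-\Phi(v_i-\lambda)=\min_{x\in F}\ip{y^*+u}{x}-\min_{x\in F}\ip{y^*}{x}.
\]
The right side is determined by the codes, and we take it as $\psi_i(u)$.

\paragraph{Counting}
Whatever the earlier codes are, node $a$ has at most $(6K^3L^2(N+k+1)/\zeta)^{2|J_a|}$ codes. We have
$\log\zeta^{-1}\lesssim\log(2k)\log(kL/\eta)$. Together with \eqref{eq:sumJ}, this gives the bound on
$|\Psi|$. \qed

\subsection{The Logarithmic Dependence is Necessary}

We need an upper bound on the Lipschitz constant of rational polytopes. The proof is a form of
Hoffman's error bound~\cite{Hof52}.

\begin{lemma}[\bf Rational polytopes]\label{lem:rational}
Let $\calB=\conv(\mathcal V)\subseteq\Delta_k$, where all vectors in $\mathcal V$ have common
denominator $q$. Suppose the coordinates are partitioned into blocks of size at most $t$, and each
$v\in\mathcal V$ is supported in one block. Then $\lip(\calB)\le tq^t$.
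\end{lemma}

\begin{proof}
Take $r$ linearly independent vectors of $\mathcal V$ in one block. A nonsingular $r\times r$
submatrix has determinant at least $q^{-r}$ in absolute value, and its minors are at most $1$ in
absolute value. By Cramer's rule, applied block by block,
$\|\nu\|_1\le tq^t\|\sum_v\nu_vv\|_1$ whenever $\nu$ has linearly independent support.

In Definition~\ref{def:lip}, represent each $x_p$ by a distribution $\mu_p$ on $\mathcal V$, and put
$\mu=\sum_pw_p\mu_p$. Represent $h'$ by some $\mu'$. Consider the polyhedron of solutions of
$\sum_v\nu_vv=h'-h$ that are supported on the support of $\mu'-\mu$ and agree with it weakly in sign.
Write $\mu'-\mu$ as a convex combination $\nu$ of its vertices plus a recession vector. The vertices
have independent supports, so $\|\nu\|_1\le tq^t\|h-h'\|_1$. Each entry of $\nu$ lies between $0$ and
the same entry of $\mu'-\mu$, so $\mu+\nu\ge0$. Also $\sum_v\nu_v=0$.

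For each $v$ with $\nu_v<0$, remove the fraction $|\nu_v|/\mu_v$ of every $\mu_p(v)$, and
redistribute it in proportion to the positive part of $\nu$. This moves total mass $\|\nu\|_1/2$ by
distance at most $2$, and the new mean is $h'$.
\end{proof}

\begin{theorem}[\bf Lower bound]\label{thm:lower}
Let $b\ge1$ be an integer, $\eps\in(0,1/2)$ and $\tau=\lceil16\ln(b/\eps)\rceil$. Suppose
$k\ge2\tau+4$ and $\eps\sqrt\tau\le\kappa$. There are a polytope $\calB\subseteq\Delta_k$ with
$\log\lip(\calB)\lesssim b\tau^2$ and a Euclidean dataset $P$ such that every
$(\eps,\calB,0)$-coreset of $P$ has size
\[
\Omega\bigl(kb\,\eps^{-\bz}/\tau^{1+\bz/2}\bigr).
\]
The same holds in a submetric with $\mathrm{poly}(kb/\eps)$ points, whose covering exponent is
$O(\log(kb/\eps))$.
\end{theorem}

\begin{proof}
Let $X=\kappa/(\eps\sqrt\tau)\ge1$. If $z\le2$, let $R=1$ and let $a$ be the largest power of two
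that is at most $X^2$. If $z>2$, let $R=X$ and $a=1$. In both cases $R\sqrt a\le X$ and
$R^za\ge X^\bz/2$. Put $g=\lceil R^z\rceil$ and $G=\lfloor(k-1)/(2\tau+3)\rfloor$.

\emph{The dataset.}
Since $ab\le e^{\tau/8}$, a greedy choice gives words $\omega_1,\dots,\omega_{ab}\in\{\pm1\}^\tau$
with pairwise Hamming distances at least $\tau/4$. The dataset consists of $Gg$ \emph{groups} in
mutually orthogonal copies of $\R^\tau$. Each group is $\{\omega_j/\sqrt\tau:j\in[ab]\}$. So
$n=Ggab$, which is at least the claimed bound. We show that a coreset has more than $n/2$ points.

\emph{The polytope.}
Split $[ab]$ into $b$ intervals of length $a$. On each interval, choose a row of an $a\times a$
Hadamard matrix, or its negative, and take the positions with entry $+1$. This gives sets
$I_1,\dots,I_M\subseteq[ab]$, where $M=(2a)^b$. The family is closed under complements.

Take one \emph{hub} coordinate and $G$ blocks. Each block has $2\tau$ \emph{word} coordinates,
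indexed by $[\tau]\times\{\pm1\}$, and three \emph{selector} coordinates. For $i\in[M]$ and
$j\in I_i$, the block contains a vector $v_{i,j}$. It has mass $1/(2\tau)$ on each word coordinate
$(r,\omega_j(r))$, and its selector part is
$\frac14(i/M,\ i^2/M^2,\ 2-i/M-i^2/M^2)$. Let $\calB$ be the convex hull of these vectors, over all
blocks, and of the unit vector of the hub. Lemma~\ref{lem:rational}, with $t=2\tau+3$ and
$q=4\tau M^2$, gives $\log\lip(\calB)\lesssim b\tau^2$.

\emph{The queries.}
Match the blocks to any $G$ distinct groups, and choose an index $i_0\in[M]$ for each block. Let
$I\subseteq P$ be the union of the sets $I_{i_0}$ in the matched groups. Place the center of word
coordinate $(r,\pm1)$ at $\pm R$ times the $r$-th basis vector of the matched group. Place all other
centers at the origin. Every assignment cost is at most $(2R)^z$, and the hub costs $1$.

Put $\alpha=(1+R^2-2R/\sqrt\tau)^{z/2}$ and $\Delta=R^{z-1}/(8\sqrt\tau)$. The vector $v_{i,j}$ costs
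$(\alpha+1)/2$ for the $j$-th point of the matched group. For any other point, all word centers of
$v_{i,j}$ cost at least $\alpha$, and at least a quarter of them cost at least
$(1+R^2)^{z/2}\ge\alpha+4\Delta$. So $v_{i,j}$ costs that point at least $(\alpha+1+\Delta)/2$.

Every polynomial of degree at most two in $i$ is a linear function of the selector part. We can
therefore choose prices $\lambda\in\R^k$, supported on the selector coordinates, with
\[
-\ip{\lambda}{v_{i,j}}=1-\frac{\alpha+1}{2}-\frac\Delta4+\Delta(i-i_0)^2 .
\]
Let $f_t(p)=\min_{x\in\calB}\sum_lx_l((1+t)d^z(p,c_l)-\lambda_l)$. Then
$f_0=1-\frac\Delta4\one_I$. For $p\notin I$, every $v_{i,j}$ has priced cost at least $1+\Delta/4$.
As $\eps(2R)^z\le\Delta/8$ for small $\kappa$, the hub stays optimal for such $p$ when $t=\pm\eps$.
Thus $|f_{\pm\eps}-f_0|\le\eps+\eps(2R)^z\one_I$.

For any $Q$ of weight $n$ we have
$Q(f_t)=\min_{h\in n\calB}[(1+t)\cost_z(Q,C,\calB,h)-\ip\lambda h]$. So a coreset $S$ satisfies
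$P(f_{-\eps})\le S(f_0)\le P(f_\eps)$. Since $|I|\le n/g$, this gives
\begin{equation}\label{eq:disc}
\frac\Delta4\,\bigl||I|-w_S(I)\bigr|\le(1+2^z)\,\eps n .
\end{equation}

\emph{The contradiction.}
Suppose $S$ omits at least $n/2$ points. Choose the $G$ groups with the most omitted points. Together
they contain at least $n/(2g)$ of them. Put $u=1-w_S$. On an interval with $o$ omitted points,
Parseval's identity gives a signed Hadamard row $\chi$ with
$\ip\chi u\ge\|u\|_2\ge\sqrt o\ge o/\sqrt a$. These rows define a set $I$. Let $I'$ be its complement
in the chosen groups. Then $u(I)-u(I')\ge n/(2g\sqrt a)$. Apply \eqref{eq:disc} to $I$ and to $I'$,
and use $g\le2R^z$. We obtain
\[
1\le256(1+2^z)\,\eps R\sqrt{a\tau}\le256(1+2^z)\,\kappa,
\]
which is false for small $\kappa$. The proof used only the points of $P$, the origin and $2\tau Gg$
word centers, which gives the last assertion.
\end{proof}

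Taking $b=2^{\Theta(k)}$ and $\eps=\Theta(k^{-1/2})$, with suitable constants, gives the lower bound
$2^{\Omega(k)}$ stated in the introduction.

\section{Bounding the Covering Exponent and the Nets for Centers}\label{sec:cover}

\begin{remark}[\bf Covering exponents of common metrics]\label{rem:cover}
\leavevmode\normalfont
\begin{itemize}
\item In a finite metric, $\Lambda(\gamma)\lesssim\log|\calX|$. In doubling dimension $q\ge1$, a net
of the ball gives $\Lambda(\gamma)\lesssim q\log(2/\gamma)$.
\item If the distance functions have pseudo-dimension $q\ge1$, then
$\Lambda(\gamma)\lesssim q\log(2/\gamma)$. This is the Sauer--Shelah lemma for the conditions
$d(p,c)\le j\gamma r$, where $p\in Q$ and $j\le\lceil2/\gamma\rceil$.
\item If the balls have VC or shattering dimension $q\ge1$, then $\Lambda(\gamma)\lesssim q/\gamma$.
Record the intersection of $Q$ with each $\Ball(c,j\gamma r)$. The first term in
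Theorem~\ref{thm:main} is then $kq\eps^{-z-1}$.
\item In Euclidean spaces, $\Lambda(\gamma)\lesssim\gamma^{-2}\log(2/\gamma)$. By~\cite{NN19}, for
any $n$ terminals there is a map of the whole space into dimension $O(\gamma^{-2}\log n)$ that
preserves every distance to a terminal up to a factor $1+\gamma/8$. Use the terminals $Q\cup\{a\}$,
and cut the image of the ball into cells of diameter $\gamma r/2$.
\item The exponent $\Lambda_\gamma(\calX)$ of~\cite{HLLW25}, at precision $\gamma$, covers the centers
within distance $48zr_{\max}/\gamma$ of $a$, where $r_{\max}=\max_{p\in Q}d(p,a)$. If our ball
contains other centers, then $r_{\max}<\gamma r/48$, and it suffices to group those centers by their
distance to $a$. Hence $\Lambda(\gamma)\lesssim\Lambda_\gamma(\calX)+\log(2/\gamma)$.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:center}]
Let $\gamma_0=\kappa\gamma$. Given $c$, let $p_0$ minimize $d(p,c)+r(p)$ over the list, and let $t$ be
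the minimum. Put $s(p)=d(p,p_0)+r(p)$. The triangle inequality gives
$s(p)+t\le3(d(p,c)+r(p))$. So it suffices to obtain error $O(\gamma_0)(s(p)+t)^z$.

Suppose first that no $s(p)$ lies in $[\gamma_0t,t/\gamma_0]$. Take $c'=p_0$ and $\tau=t^z$. Since
$s(p_0)=r(p_0)\le t$, we have $r(p_0)<\gamma_0t$. If $s(p)<\gamma_0t$, then
$d(p,c)\in(1\pm2\gamma_0)t$ and $d(p,p_0)\le\gamma_0t$. If $s(p)>t/\gamma_0$, then
$|d(p,c)-d(p,p_0)|\le t\le\gamma_0s(p)$. The error bound holds in both cases.

Otherwise some $t'=2^js(p_1)$ lies in $[t,2t)$, where $p_1$ is in the list and
$|j|\le\log_2(1/\gamma_0)+1$. Record $p_0,p_1,j$. For $i=0,\dots,\lceil\log_2(1/\gamma_0)\rceil$, the
ball $\Ball(p_0,2^it')$ contains $c$ and the set $Q_i=\{p:s(p)\le2^it'\}$. Record the cell of $c$ in
the partition of Definition~\ref{def:cover} for this ball, the set $Q_i$ and accuracy $\gamma_0$.

Let $c'$ be a fixed center with the same record, and take $\tau=0$. If $p$ lies in some $Q_i$, the
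least such $i$ gives $|d(p,c)-d(p,c')|\le2\gamma_0(s(p)+t)$. Otherwise
$d(c,c')\le2t'\le2\gamma_0s(p)$. This proves the error bound, and counting the records gives the
first bound on $|\mathcal N|$. With $n_0$ distinct points, rounding each distance gives a partition
with at most $(3/\gamma_0)^{n_0}$ cells. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:record}]
Write $r(p)=r_i$ for an endpoint of pair $i$. If no endpoint has $d(p,c)\le4r(p)/\eps_0$, record this
fact. Otherwise record such an endpoint $p_0$ of least radius $r_0$. For endpoints of smaller radius,
the truncated distance is exactly $4r(p)/\eps_0$. It remains to treat $r(p)\ge r_0$.

Decompose each point as $x=(x^\parallel,x^\perp)$ with respect to the affine hull of $C^\star$, which
has dimension $O(k)$. Write $c^\perp=t\omega$ with $t\ge0$ and $\omega$ a unit vector. Record
$c^\parallel$ and $t$ up to error $\eps_0r_0/10$. Since $d(c,p_0)\le4r_0/\eps_0$, there are
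$\eps_0^{-O(k)}$ choices. Replacing $c^\parallel$ and $t$ by the recorded values moves $c$ by at most
$\eps_0r_0/5$. As $a_i^\perp=0$, this determines $d(a_i,c)$ to the required accuracy.

For an endpoint $p$, put $t_p=\|p^\perp\|_2\le r(p)$ and $x_p=\|\omega-p^\perp/t_p\|_2\in[0,2]$, with
$x_p=0$ if $t_p=0$. Apply Definition~\ref{def:cover} to the unit ball and the vectors $p^\perp/t_p$,
and record the cell of $\omega$. This determines every $x_p$ up to $\beta/20$, and there are
$\exp(O(\beta^{-2}\log N\log(2/\beta)))$ cells. Now
\[
d(p,c)^2=\|p^\parallel-c^\parallel\|_2^2+(t-t_p)^2+t\,t_p\,x_p^2 .
\]
If $t\le2r(p)$, then $d(p,c)$ is $\sqrt{t\,t_p}$-Lipschitz in $x_p$, and $\sqrt{t\,t_p}\le2r(p)$. If
$t>2r(p)$, then $d(p,c)\ge t/2$, so its derivative in $x_p$ is at most $4r(p)$. The total error is
therefore at most $\beta r(p)$. Since $k\lesssim\beta^{-2}$, the number of records is as claimed.
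\end{proof}

\end{document}
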